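\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lip}{\operatorname{Lip}}

\title[A Short Proof of the Condensation Threshold]
{A Short Proof of the Condensation Threshold\\
for the Quasilinear 4-wave Kinetic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

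\begin{document}
\begin{abstract}
Luo and Liu showed that $\beta=1/4$ is the threshold for finite-time
condensation in the isotropic quasilinear 4-wave kinetic equation with
interaction exponent $\beta\in(0,3/4]$. We give a short, self-contained proof
that tests the weak equation only against piecewise linear functions. It needs
no density estimates, no comparison principle and no induction over frequency
scales. It also gives slightly more. If $\beta<1/4$ and
$(g_0)_{\rm ac}\ne0$, then every measure solution, whether or not it is a limit
of cutoff solutions, satisfies
\[
\|g_t-\mathcal N_0\delta_0\|_{\mathrm{TV}}
\le C\mathcal N_0(1+\mathcal N_0^2t)^{-(1-4\beta)/25},
\]
where $\mathcal N_0$ is the wave action. The earlier exponent was
$(1-4\beta)/40$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In weak turbulence, resonant 4-wave interactions carry wave action towards low
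frequencies \cite{Nazarenko11}. If a positive amount of action arrives at zero
frequency, it forms a condensate. Whether this takes finite time depends on how
quickly the interaction weakens near zero.

Luo and Liu \cite{LL26} recently answered this question for Schr\"odinger
dispersion in three dimensions and a product interaction coefficient with
exponent $\beta\in(0,3/4]$. A condensate can form when $\beta<1/4$, and cannot
form otherwise. The purpose of this paper is to give a simpler proof of their
theorem.

\subsection{The model}
The kinetic equation in question is formally associated with the quasilinear
Schr\"odinger equation
\[
i\partial_tu+\Delta u
=\kappa|\nabla|^\beta\Bigl(\bigl||\nabla|^\beta u\bigr|^2|\nabla|^\beta u\Bigr)
\quad\text{in }\mathbb R^3;
\]
see \cite{AL25,LL26}. For isotropic spectra, its unknown is the distribution
$g_t$ of wave action, also called mass, in the frequency $\omega=|k|^2$.

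Write $a\wedge b=\min\{a,b\}$ and $a\vee b=\max\{a,b\}$. Given
$\omega_1,\omega_2,\omega_3\ge0$, put $\omega_4=\omega_1+\omega_2-\omega_3$ and
\begin{gather*}
S=(\omega_1\omega_2\omega_3\omega_4)^\beta\min_{1\le j\le4}\sqrt{\omega_j},
\qquad K=\frac{S}{\sqrt{\omega_1\omega_2\omega_3}},\\
\Delta\phi=\phi(\omega_3)+\phi(\omega_4)-\phi(\omega_1)-\phi(\omega_2).
\end{gather*}
All three quantities are taken to be zero unless the four frequencies are
positive. Let $\mathcal M_1$ be the Banach space of signed measures on
$[0,\infty)$ with finite norm $\int(1+\omega)\,d|g|$. Let $\Lip_c$ denote the
compactly supported Lipschitz functions on $[0,\infty)$. We abbreviate
$\av\phi_t=\int\phi\,dg_t$, and use the notion of solution of \cite{LL26}.

\begin{definition}[Isotropic measure solution]\label{def:sol}
A \emph{solution} is a narrowly continuous curve $(g_t)_{t\ge0}$ of nonnegative
measures, bounded in $\mathcal M_1$ on bounded time intervals, such that
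\begin{equation}\label{eq:weak}
\av\phi_t-\av\phi_s=\frac14\int_s^t\int K\Delta\phi\,dg_\tau^{\otimes3}\,d\tau,
\qquad\phi\in\Lip_c,\quad0\le s\le t,
\end{equation}
where the integral converges absolutely.
\end{definition}

The wave action and the energy are $\mathcal N(t)=\av1_t$ and
$\mathcal E(t)=\av\omega_t$, with initial values $\mathcal N_0$ and
$\mathcal E_0$. The condensate mass is $g_t(\{0\})$.

\subsection{Main results}
The first statement concerns existence. Here $g^N$ denotes the solution, with
initial value $g_0$, of the cutoff equation recalled in
Section~\ref{sec:cutoff}.

\begin{theorem}[Global measure solutions]\label{thm:exist}
Let $\beta\in(0,3/4]$ and $0\le g_0\in\mathcal M_1$. Every sequence
$N\to\infty$ has a subsequence along which $g^N_t$ converges narrowly, locally
uniformly in $t$, and every such limit is a solution. Moreover, for every
solution, $\mathcal N$ is constant and $\mathcal E$ is nonincreasing.
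\end{theorem}

\begin{theorem}[Condensation threshold]\label{thm:main}
Let $(g_t)_{t\ge0}$ be any solution.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $\beta\in[1/4,3/4]$, then $g_t(\{0\})=g_0(\{0\})$ for all $t\ge0$.
\item If $\beta\in(0,1/4)$ and the absolutely continuous part of $g_0$ is not
zero, then
\begin{equation}\label{eq:rate}
\|g_t-\mathcal N_0\delta_0\|_{\mathrm{TV}}
\le C\mathcal N_0(1+\mathcal N_0^2t)^{-(1-4\beta)/25},\qquad t\ge0,
\end{equation}
with $C=C(\beta,g_0/\mathcal N_0)$. Consequently, for each $\zeta\in(0,1)$, we
have $g_t(\{0\})\ge(1-\zeta)\mathcal N_0$ for all $t$ beyond a finite time
$T(\beta,g_0,\zeta)$.
\end{enumerate}
\end{theorem}

The limits in Theorem~\ref{thm:exist} are the solutions constructed in
\cite{LL26}, so these two statements contain
\cite[Theorems~1.5 and~1.6]{LL26}. In that paper, part (ii) is proved for the
constructed solutions, with $40$ in place of $25$. Our proof also covers some
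purely singular data (Remark~\ref{rem:singular}).

\subsection{Related work}
For $\beta=0$, the theory of isotropic measure solutions is due to Escobedo and
Vel\'azquez \cite{EV15}, following work of Lu \cite{Lu04} on the
Boltzmann--Nordheim equation. We take the symmetrization of the collision
integral and the monotonicity for convex test functions from that theory.
Finite-time condensation for $\beta=0$ is proved in \cite{EV15}, and for more
general dispersion relations by Staffilani and Tran \cite{ST26}, under
assumptions on the data near zero. Ampatzoglou and L\'eger \cite{AL25} found
$\beta=1/4$ to be the threshold for well-posedness in weighted $L^\infty$
spaces.

The only earlier proof of the condensation threshold that we know is the one in
\cite{LL26}. It works with the densities of the cutoff solutions. A
differential inequality and a comparison principle are established for these
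densities. Pointwise positivity is then created on an interval, spread to low
frequencies, and amplified. Finally, mass is moved through an infinite sequence
of scales in summable time.

We replace these steps by two observations. Let $d=1-4\beta$.

First, no pointwise bound is needed. Near a fixed positive frequency, the mass
under a tent function of width $a$ decays at rate at most $Ca^{-d/2}$. A
bounded number of collisions then places mass $\exp(-Cta^{-d/2})$ at
frequencies of order $a$. This is far smaller than the power of $a$ obtained in
\cite{LL26}. It is nevertheless enough, because the growth rate at scale $a$ is
of the larger order $a^{-d}$.

Second, the scales need not be treated in succession. A tent function is a
difference of convex functions, so the mass under it has bounded variation in
time. One integration by parts then bounds the time average of the mass in each
dyadic interval separately, and these bounds can be summed.

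Several ingredients come from \cite{LL26}, and are proved again here. They are
the plan of the existence proof, the argument for Theorem~\ref{thm:main}(i),
the kernel bound of Lemma~\ref{lem:sep}, and the pairing of opposite small
jumps in Lemma~\ref{lem:tent}. Above all, we keep the idea of controlling the
losses at low frequency by the increase of a convex functional:
Lemma~\ref{lem:growth} is a weak-form version of
\cite[Lemmas~5.7 and~5.8]{LL26}. Lemma~\ref{lem:seed} quantifies the spreading
of the support under
$(\omega_1,\omega_2,\omega_3)\mapsto\omega_4$, which is used in
\cite{EV15,STUV26}. Logarithms of localized masses were combined with a sum
over dyadic intervals by Luo and Liu \cite{LL26BEC} for the
Boltzmann--Nordheim equation, where a quadratic collision term supplies the
mass at low energies.

\subsection{Organization of the paper}
Section~\ref{sec:measure} contains the basic estimates and the proof of
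Theorem~\ref{thm:exist}. Section~\ref{sec:absence} treats $\beta\ge1/4$. For
$\beta<1/4$, we derive differential inequalities for localized masses in
Section~\ref{sec:local} and deduce condensation in Section~\ref{sec:cond}.

\section{Measure solutions}\label{sec:measure}

In this section $0<\beta\le3/4$. The substitution
\begin{equation}\label{eq:scaling}
g_t\longmapsto\mathcal N_0^{-1}g_{t/\mathcal N_0^2}
\end{equation}
preserves \eqref{eq:weak} and the cutoff equation below, since both are cubic.
When $g_0\ne0$, we may therefore normalize $\mathcal N_0=1$. Existence is
trivial when $g_0=0$.

\subsection{The cutoff equation}\label{sec:cutoff}
For an integer $N\ge1$, let $\ell_N(\omega)=1\wedge(2N\omega-1)_+$ and
\[
K_N=\frac{S\wedge N}{\sqrt{\omega_1\omega_2\omega_3}}
\prod_{j=1}^4\ell_N(\omega_j),
\]
with $K_N=0$ wherever $S=0$. Each $K_N$ is bounded and continuous on
$[0,\infty)^3$, and $K_N\uparrow K$. The cutoff equation is \eqref{eq:weak}
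with $K_N$ in place of $K$.

\begin{proposition}\label{prop:cutoff}
For $0\le g_0\in\mathcal M_1$, the cutoff equation has a unique solution
$g^N\in C^1([0,\infty);\mathcal M_1)$. It is nonnegative and conserves mass and
energy.
\end{proposition}
\begin{proof}
Define the measure $Q(g)$ by
$\int\phi\,dQ(g)=\frac14\int K_N\Delta\phi\,dg^{\otimes3}$, so that the
equation reads $\partial_tg=Q(g)$. Since $K_N$ is bounded and
$\omega_4\le\omega_1+\omega_2$, the map $Q$ is the diagonal of a bounded
trilinear map on $\mathcal M_1$. It is thus Lipschitz on bounded sets, which
gives uniqueness.

Let $\mathcal N_0=1$ and $B=1+\sup K_N$. The probability measures with energy
$\mathcal E_0$ form a closed, bounded, convex set $X\subset\mathcal M_1$. For
$g\in X$, the measure $Q(g)$ has zero mass and energy, and $Q(g)\ge-Bg$. Hence
$\mathcal Tg=g+Q(g)/B$ defines a Lipschitz map from $X$ to $X$. The equation is
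equivalent to
\[
g_t=e^{-Bt}g_0+\int_0^tBe^{-B(t-s)}\mathcal Tg_s\,ds.
\]
For a curve in $X$, the right side is an average of elements of $X$. Picard
iteration therefore converges in $C([0,T];X)$ for every $T$.
\end{proof}

\subsection{Symmetrization and estimates for test functions}
From now on, $x\le y\le z$ is the increasing rearrangement of
$(\omega_1,\omega_2,\omega_3)$, and
\[
h=y-x,\qquad P=(1+x)(1+y)(1+z).
\]
Let $x>0$. According as $\omega_3$ equals $z$, $y$ or $x$, the pair
$(K,\Delta\phi)$ is given by the first, second or third line of
\begin{align*}
G_1&=(xyz)^{\beta-1/2}(x+y-z)_+^{\beta+1/2},
&\Delta_1\phi&=\phi(z)+\phi(x+y-z)-\phi(x)-\phi(y),\\
G_2&=x^\beta(yz)^{\beta-1/2}(z-h)^\beta,
&\Delta_2\phi&=\phi(y)+\phi(z-h)-\phi(x)-\phi(z),\\
G_3&=x^\beta(yz)^{\beta-1/2}(z+h)^\beta,
&\Delta_3\phi&=\phi(x)+\phi(z+h)-\phi(y)-\phi(z).
\end{align*}
Here $\Delta_1\phi=0$ if $x+y\le z$. Set $F[\phi]=\sum_iG_i\Delta_i\phi$, and
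$F[\phi]=0$ if $x=0$. We regard $F[\phi]$ as a symmetric function on
$[0,\infty)^3$. The average of $K\Delta\phi$ over the six permutations of the
variables is $F[\phi]/3$, so
\begin{equation}\label{eq:sym}
\frac14\int K\Delta\phi\,dg^{\otimes3}=\frac1{12}\int F[\phi]\,dg^{\otimes3}
\end{equation}
whenever the left side converges absolutely. We define $G_{i,N}$ and
$F_N[\phi]$ from $K_N$ in the same way. It is useful to regroup the terms as
\begin{equation}\label{eq:paired}
F[\phi]=G_1\Delta_1\phi
+G_2\bigl[\phi(z+h)+\phi(z-h)-2\phi(z)\bigr]+(G_3-G_2)\Delta_3\phi.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $0<x\le y\le z$ and $\Gamma=x^\beta y^{\beta-1/2}z^{2\beta-1/2}$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item We have
\begin{equation}\label{eq:G}
G_1\le G_2\le G_3,\qquad\Gamma\le G_3\le2\Gamma,\qquad
\beta\frac hzG_3\le G_3-G_2\le2\frac hzG_3.
\end{equation}
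\item If $\phi$ is convex, then $F[\phi]\ge0$.
\item If $\phi$ is bounded and Lipschitz, and
$C_\phi=12(\|\phi\|_\infty\vee\Lip\phi)$, then
\begin{equation}\label{eq:envelope}
\sum_iG_i|\Delta_i\phi|\le C_\phi(1\wedge y)G_3
\le2C_\phi x^\beta(1+y)^{1/4}(1+z)\le2C_\phi P.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first two assertions follow from
$x+y-z\le x\le z-h\le z\le z+h\le2z$. For the third, write $G_2=s^\beta G_3$
with $s=(z-h)/(z+h)$. Then $\beta(1-s)\le1-s^\beta\le1-s$ and
$h/z\le1-s\le2h/z$.

(ii) Moving two points apart while keeping their sum fixed does not decrease
the sum of the values of $\phi$. Hence all three terms in \eqref{eq:paired} are
nonnegative.

(iii) Each $\Delta_i\phi$ is a sum of two increments of $\phi$ over intervals
of length at most $y$. Indeed, the length is $h$ for $i=2,3$, and it is
$z-y<x$ for $i=1$ when $x+y>z$. This gives the first inequality. For the
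second, consider $(1\wedge y)y^{\beta-1/2}z^{2\beta-1/2}$. If $z\le1$, it is at
most $z^{3\beta}\le1$. If $z\ge1$, it is at most $(1+y)^{1/4}z$, because
$\beta\le3/4$. The last inequality uses $x^\beta\le1+x$.
\end{proof}

For $r>0$, define
\[
\phi_r(\omega)=(1-\omega/r)_+,\qquad\Phi_r(t)=\av{\phi_r}_t.
\]

\begin{lemma}\label{lem:monotone}
Let $g$ be a solution. For $\phi\in\Lip_c$, the function $t\mapsto\av\phi_t$ is
locally Lipschitz, and
\begin{equation}\label{eq:derivative}
\frac d{dt}\av\phi_t=\frac1{12}\int F[\phi]\,dg_t^{\otimes3}
\qquad\text{for a.e.\ }t.
\end{equation}
The functions $\Phi_r(t)$ and $g_t(\{0\})$ are nondecreasing in $t$,
$\mathcal N$ is constant, and $\mathcal E$ is nonincreasing.
\end{lemma}
\begin{proof}
The integral $\int P\,dg_t^{\otimes3}=\|g_t\|_{\mathcal M_1}^3$ is locally
bounded, so \eqref{eq:sym} and \eqref{eq:envelope} give the first assertion.
Since $\phi_r$ is convex, $\Phi_r$ is nondecreasing, and so is
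$g_t(\{0\})=\lim_{r\downarrow0}\Phi_r(t)$.

For $r\ge1$, \eqref{eq:envelope} gives $K|\Delta\phi_r|\le24P$. As
$r\to\infty$, we have $\phi_r\to1$ and $\Delta\phi_r\to0$ pointwise. Dominated
convergence in \eqref{eq:weak} shows that $\mathcal N$ is constant. Finally,
$\av{\omega\wedge r}_t=r(\mathcal N_0-\Phi_r(t))$ is nonincreasing in $t$ and
tends to $\mathcal E(t)$ as $r\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}
\begin{proof}
The last assertion is part of Lemma~\ref{lem:monotone}. For the others, let
$\mathcal N_0=1$.

\smallskip\noindent\textit{Step 1. Compactness.}
The probability measures with energy at most $\mathcal E_0$ form a compact
metrizable space in the narrow topology, and countably many $\phi\in\Lip_c$
generate this topology. By \eqref{eq:envelope} and $K_N\le K$, each map
$t\mapsto\int\phi\,dg^N_t$ is Lipschitz, uniformly in $N$. The
Arzel\`a--Ascoli theorem gives the required subsequence. Any limit $g$ is a
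continuous curve in this space.

\smallskip\noindent\textit{Step 2. Convergence of the integrands.}
Let $\phi\in\Lip_c$ be supported in $[0,b]$, with $b\ge1$, and write
$F_\infty=F$. For all $N\le\infty$, \eqref{eq:envelope} gives
\[
|F_N[\phi]|\le2C_\phi\bigl(x^\beta\wedge(1+y)^{-3/4}\bigr)P.
\]
Suppose next that $y\le Y$ and $z\ge2Y+b$. Then $G_{1,N}=0$ and $\phi$ vanishes
at $z$ and $z\pm h$, so $F_N[\phi]=(G_{3,N}-G_{2,N})(\phi(x)-\phi(y))$. Since
$\ell_N(z\pm h)=1$ and $s\mapsto s\wedge N$ is $1$-Lipschitz, we have
$|G_{3,N}-G_{2,N}|\le G_3-G_2$. By \eqref{eq:G} and \eqref{eq:envelope},
\[
|F_N[\phi]|\le4C_\phi(Y/z)P.
\]
These two bounds show that $|F_N[\phi]|/P$ is as small as we wish, uniformly in
$N\le\infty$, outside a compact subset of $(0,\infty)^3$. On compact subsets of
$(0,\infty)^3$ the kernel $K$ is continuous, so $K_N\to K$ uniformly by Dini's
theorem. As each $F_N[\phi]$ is continuous, we conclude that
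$F_N[\phi]/P\to F[\phi]/P$ in $C_0([0,\infty)^3)$.

\smallskip\noindent\textit{Step 3. Passage to the limit.}
The measures $P\,(g_t^N)^{\otimes3}$ have mass $(1+\mathcal E_0)^3$ and
converge vaguely to $P\,g_t^{\otimes3}$. By Step~2,
$\int F_N[\phi]\,d(g_t^N)^{\otimes3}\to\int F[\phi]\,dg_t^{\otimes3}$ for every
$t$, and these integrals are uniformly bounded. Integrating in time and using
\eqref{eq:sym} gives \eqref{eq:weak}. Absolute convergence follows from
\eqref{eq:envelope}.
\end{proof}

\section{Absence of condensation}\label{sec:absence}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Here $0\le2\beta-1/2\le1$, so \eqref{eq:G} gives
$K\le2(yz)^{2\beta-1/2}\le2P$. Thus $K|\Delta\phi_r|\le4P$ for all $r>0$.
Wherever $K\ne0$, the four frequencies are positive, and $\Delta\phi_r=0$ for
small $r$. Let $r\downarrow0$ in \eqref{eq:weak} with $\phi=\phi_r$. Dominated
convergence gives $g_t(\{0\})=g_0(\{0\})$.
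\end{proof}

\section{Local mass estimates}\label{sec:local}

In this section $0<\beta<1/4$, $g$ is a solution with $\mathcal N_0=1$, and
\[
d=1-4\beta\in(0,1),\qquad L=2\cdot3^{1/\beta}.
\]
Note that $2\beta-1/2=-d/2$. Constants $C$ depend only on $\beta$, and
differential inequalities are understood for almost every time. Besides
$\phi_r$, the only test functions we use are the tents
\[
\psi_{p,a}(\omega)=\bigl(1-|\omega-p|/a\bigr)_+,\qquad p\ge2a>0.
\]

\subsection{Kernel estimates}
Collecting the terms of $F[\phi]$ by the argument of $\phi$ gives
\begin{equation}\label{eq:expanded}
\begin{aligned}
F[\phi]=\mathcal G[\phi]&+(G_3-G_2-G_1)\phi(x)\\
&+(G_2-G_1-G_3)\phi(y)+(G_1-G_2-G_3)\phi(z),
\end{aligned}
\end{equation}
where $\mathcal G[\phi]=G_1\phi((x+y-z)_+)+G_2\phi(z-h)+G_3\phi(z+h)$. One of
the three terms of $\mathcal G[\phi]$ is $K\phi(\omega_4)$, so
$\mathcal G[\phi]\ge K\phi(\omega_4)\ge0$ when $\phi\ge0$.

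\begin{lemma}\label{lem:sep}
If $0<Lx\le y\le z$, then
$G_3-G_2-G_1\ge\frac\beta4x^\beta y^{\beta+1/2}z^{2\beta-3/2}$.
\end{lemma}
\begin{proof}
If $G_1\ne0$, then $z-h<2x$, while $z+h\ge Lx$. Hence
$G_1\le G_2\le(2/L)^\beta G_3=G_3/3$. In all cases, therefore,
$G_1\le(G_3-G_2)/2$. Now use $G_3-G_2\ge\beta(h/z)\Gamma$ and $h\ge y/2$.
\end{proof}

\begin{lemma}[Loss from a tent]\label{lem:tent}
Let $\psi=\psi_{p,a}$ with $p\ge2a$, and let
$\Sigma=\one_{\{y<Lx\}}\psi(x)+\psi(y)+\psi(z)$. Then
\begin{equation}\label{eq:tent}
F[\psi]\ge\one_{\{y\ge a\}}K\psi(\omega_4)
-C(ap)^{-d/2}\Bigl(1\wedge\frac xa\Bigr)^\beta\Sigma.
\end{equation}
\end{lemma}
\begin{proof}
We may assume $x>0$. We first show that
\begin{equation}\label{eq:tent-raw}
F[\psi]\ge\one_{\{y\ge a\}}\mathcal G[\psi]
-6\Bigl(1\wedge\frac ya\Bigr)G_3\Sigma.
\end{equation}
If $y\ge a$, this follows from \eqref{eq:expanded}: each of the three
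coefficients is at least $-2G_3$, and the first is nonnegative when $y\ge Lx$.

Let $y<a$. We claim that
\[
\psi(z+h)+\psi(z-h)-2\psi(z)\ge-4(h/a)\psi(z).
\]
For $h\ge a/2$, this holds because $\psi\ge0$. For $|z-p|\ge h$, it holds
because $\psi$ is convex on $[z-h,z+h]$. In the remaining case
$|z-p|<h<a/2$, we have $\psi(z)\ge1/2$, and the left side is at least $-2h/a$.
This proves the claim. Now $\psi(x)=\psi(y)=0$, so $\Delta_1\psi\ge0$ and
$\Delta_3\psi\ge-\psi(z)$. By \eqref{eq:paired} and \eqref{eq:G},
\[
F[\psi]\ge-\bigl(4h/a+2h/z\bigr)G_3\psi(z)\ge-6(y/a)G_3\psi(z),
\]
since $z\ge a$ whenever $\psi(z)\ne0$. Thus \eqref{eq:tent-raw} holds.

If $\Sigma\ne0$, then $z\ge p-a\ge p/2$. With $\xi=x/a$ and $\eta=y/a$,
\eqref{eq:G} then gives
\[
(1\wedge\eta)G_3\le C(ap)^{-d/2}\xi^\beta\eta^{\beta-1/2}(1\wedge\eta).
\]
The factor $\xi^\beta\eta^{\beta-1/2}(1\wedge\eta)$ is at most $\xi^\beta$.
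Since $\xi\le\eta$, it is also at most $\eta^{-d/2}(1\wedge\eta)\le1$. This
proves \eqref{eq:tent}.
\end{proof}

\subsection{Differential inequalities}
Since $\Sigma\le\sum_{j=1}^3\psi(\omega_j)$, inserting \eqref{eq:tent} into
\eqref{eq:derivative} gives
\begin{equation}\label{eq:persist}
\frac d{dt}\av{\psi_{p,a}}_t\ge-C(ap)^{-d/2}\av{\psi_{p,a}}_t
+\frac1{12}\int_{\{y\ge a\}}K\psi_{p,a}(\omega_4)\,dg_t^{\otimes3}.
\end{equation}
The next lemma says that mass in $[r,R]$ makes a tent below $r$ grow, up to a
loss that forces $\Phi_r$ to increase.

\begin{lemma}\label{lem:growth}
For $0<r\le R$, set
\begin{gather*}
a=\frac r{3L^2},\qquad
\lambda=\frac\beta{48}a^\beta r^{\beta+1/2}R^{2\beta-3/2},\qquad
w(\omega)=(\omega/a)^\beta\one_{[0,r/L]}(\omega),\\
u(t)=\av{\psi_{2a,a}}_t,\qquad J(t)=\av w_t,\qquad M(t)=g_t([r,R]).
\end{gather*}
Then
\begin{equation}\label{eq:growth}
\Phi_r'\ge\tfrac12\lambda M^2J,\qquad u'\ge(\lambda M^2-Cr^{-d}J)\,u.
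\end{equation}
\end{lemma}
\begin{proof}
Let $\Omega=(0,r/L]\times[r,R]^2$. If $\phi\ge0$ vanishes on $[r,\infty)$, then
\eqref{eq:expanded} and Lemma~\ref{lem:sep} give
\begin{equation}\label{eq:onOmega}
F[\phi]\ge12\lambda\,w(\omega_1)\phi(\omega_1)\qquad\text{on }\Omega.
\end{equation}
For $\phi=\phi_r$, we have $\phi_r(\omega_1)\ge1/2$ on $\Omega$ and
$F[\phi_r]\ge0$ everywhere. This gives the first inequality.

Now take $\psi=\psi_{2a,a}$, which is supported in $[a,3a]$. Note that $w\ge1$
on $[a,3La]=[a,r/L]$. If $\psi(y)$ or $\psi(z)$ is nonzero, then $x\le3a$, so
$(x/a)^\beta=w(x)$. If $\psi(x)\ne0$ and $y<Lx$, then $a\le y\le3La$, so
$w(y)\ge1$. Using \eqref{eq:onOmega} on $\Omega$ and \eqref{eq:tent} elsewhere,
we find
\[
F[\psi]\ge12\lambda\,\psi(\omega_1)\one_\Omega
-Cr^{-d}\sum_{\substack{1\le i,j\le3\\i\ne j}}\psi(\omega_i)w(\omega_j).
\]
Integration against $g_t^{\otimes3}$ gives the second inequality.
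\end{proof}

\section{Finite-time condensation}\label{sec:cond}

We keep the setting of Section~\ref{sec:local} and assume that
$(g_0)_{\rm ac}\ne0$. The positive constants $c,C$ may now depend on $\beta$
and $g_0$, but not on the solution.

\subsection{Positive mass at small frequencies}
The hypothesis on $g_0$ enters only through the following lemma.

\begin{lemma}\label{lem:set}
There are $A\ge1$, $\delta>0$ and $E\subset[1/A,A]$ such that
$[0,\delta]\subset E-E$ and
\begin{equation}\label{eq:E}
g_0([p-a,p+a])\ge a/A,\qquad p\in E,\quad0<a\le1/A.
\end{equation}
\end{lemma}
\begin{proof}
For an integer $A\ge1$, let $E_A$ consist of those $p\in[1/A,A]$ that satisfy
the inequality in \eqref{eq:E} for all $0<a\le1/A$. This set is closed, since
$p\mapsto g_0([p-a,p+a])$ is upper semicontinuous. By Lebesgue's
differentiation theorem, almost every point at which $(g_0)_{\rm ac}$ has
positive density lies in some $E_A$. Hence some $E=E_A$ has positive Lebesgue
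measure. By Steinhaus's theorem \cite{Steinhaus20}, the difference set of such
a set contains a neighborhood of zero.
\end{proof}

\begin{lemma}\label{lem:seed}
For $0<a\le1/(2A)$ and $t\ge1$, we have
$\av{\psi_{2a,a}}_t\ge\exp(-Cta^{-d/2})$.
\end{lemma}
\begin{proof}
Fix $p_0\in E$ and an integer $k\ge A/\delta$, independently of $a$ and $t$.
Since $0\le(p_0-2a)/k\le\delta$, there are $q,q'\in E$ with
$q'-q=(p_0-2a)/k$. For $0\le j\le k$, set
\[
p_j=p_0-j(q'-q),\qquad a_j=4^{j-k}a,\qquad u_j(s)=\av{\psi_{p_j,a_j}}_s.
\]
Then $2a_j\le2a\le p_j\le A$, and $u_k(t)$ is the quantity to be estimated.

\smallskip\noindent\textit{Step 1. Persistence near $E$.}
Let $p\in E$. By \eqref{eq:E} with radius $a_0/2$, we have
$\av{\psi_{p,a_0}}_0\ge a_0/(4A)$. Since $p\ge1/A$, the loss rate in
\eqref{eq:persist} is at most $Ca^{-d/2}$. Dropping the gain term, we obtain
\begin{equation}\label{eq:sigma}
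\av{\psi_{p,a_0}}_s\ge\sigma:=ca\exp(-Cta^{-d/2}),
\qquad p\in E,\quad0\le s\le t.
\end{equation}

\smallskip\noindent\textit{Step 2. A chain of $k$ collisions.}
Let $1\le j\le k$, and suppose that
\[
|\omega_1-p_{j-1}|\le a_{j-1},\qquad|\omega_2-q|\le a_0,\qquad
|\omega_3-q'|\le a_0.
\]
By \eqref{eq:sigma}, this box has $g_s^{\otimes3}$-measure at least
$\sigma^2u_{j-1}(s)$ for $s\le t$. On it,
$|\omega_4-p_j|\le a_{j-1}+2a_0\le3a_j/4$, so
$\psi_{p_j,a_j}(\omega_4)\ge1/4$. All four frequencies lie in $[a,2A]$, so
$y\ge a_j$ and $K\ge a^{4\beta+1/2}(2A)^{-3/2}\ge ca^2$. Also,
$(a_jp_j)^{-d/2}\le C/a$. Therefore \eqref{eq:persist} gives
\[
u_j'\ge-Ca^{-1}u_j+ca^2\sigma^2u_{j-1}\qquad\text{on }[0,t].
\]
Integrating over a time interval of length $a/k$, we get
\[
u_j(s)\ge ca^3\sigma^2\min_{[s-a/k,\,s]}u_{j-1},\qquad a/k\le s\le t.
\]
Since $u_0\ge\sigma$ on $[0,t]$ and $t\ge a$, it follows that
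$u_k(t)\ge(ca^3\sigma^2)^k\sigma$. This proves the lemma, because $k$ is fixed
and $1+\log(1/a)\le Cta^{-d/2}$.
\end{proof}

\subsection{Time spent in a frequency interval}
The next estimate will be used twice: with a variable $m$ on dyadic intervals,
and with a constant $m$ on one long interval.

\begin{proposition}\label{prop:occupation}
Let $0<r\le1/A$, $R\ge r$, $T\ge1$, and $\Theta=R^{1+d/2}/r$. If $m$ is a
Lipschitz function on $[1,T]$ with $0\le m(t)\le g_t([r,R])$, then
\begin{equation}\label{eq:occupation}
\int_1^Tm^4\,dt\le C\Theta^2+C\Theta\Bigl(1+T\int_1^T|m'|\,dt\Bigr).
\end{equation}
\end{proposition}
\begin{proof}
We use the notation of Lemma~\ref{lem:growth}, in which
$\lambda=cr^{-d/2}/\Theta$. By Lemma~\ref{lem:seed}, the function $H=-\log u$
is Lipschitz on $[1,T]$ and satisfies $0\le H(t)\le Ctr^{-d/2}$. The second
inequality in \eqref{eq:growth} reads $\lambda M^2\le-H'+Cr^{-d}J$. Multiply it
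by $m^2$, and use $m\le M$ and the first inequality in \eqref{eq:growth}. This
gives
\[
\lambda m^4\le-m^2H'+Cr^{-d}\lambda^{-1}\Phi_r'.
\]
The integral of $\Phi_r'$ over $[1,T]$ is at most $1$. Since $m\le1$ and
$H\ge0$, integration by parts gives
\[
-\int_1^Tm^2H'\,dt\le H(1)+2\int_1^TH|m'|\,dt
\le Cr^{-d/2}\Bigl(1+T\int_1^T|m'|\,dt\Bigr).
\]
Dividing by $\lambda$ yields \eqref{eq:occupation}.
\end{proof}

\begin{corollary}\label{cor:average}
For $0<\rho\le1/A$ and $T\ge1$,
\[
\int_1^Tg_t((0,\rho])\,dt\le CT\rho^{d/8}.
\]
\end{corollary}
\begin{proof}
For $0<r\le1/A$, let $m_r(t)=\av{\psi_{2r,r}}_t\le g_t([r,3r])$. Since
$\psi_{2r,r}=3\phi_{3r}-4\phi_{2r}+\phi_r$, we have
\[
m_r=3\Phi_{3r}-4\Phi_{2r}+\Phi_r.
\]
Each $\Phi$ is nondecreasing with values in $[0,1]$, so
$\int_1^T|m_r'|\,dt\le8$. Proposition~\ref{prop:occupation} with $R=3r$ and
$\Theta\le Cr^{d/2}$ gives $\int_1^Tm_r^4\,dt\le CTr^{d/2}$. By H\"older's
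inequality,
\[
\int_1^Tm_r\,dt\le CTr^{d/8}.
\]
For $r=\frac382^{-n}\rho$, we have $\psi_{2r,r}\ge1/3$ on
$[2^{-n-1}\rho,2^{-n}\rho]$. Summing over $n\ge0$ completes the proof.
\end{proof}

\subsection{Proof of the condensation theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
By \eqref{eq:scaling}, we may assume $\mathcal N_0=1$. Let $T$ be large,
depending only on $\beta$ and $g_0$, and set
\[
\varepsilon=T^{-d/25},\qquad\rho=\varepsilon^{8/d}\le1/A,\qquad
r=\varepsilon\rho,\qquad R=1/\varepsilon.
\]

\smallskip\noindent\textit{Step 1. Most of the mass moves below $\rho$.}
Suppose that $g_t([r,R])\ge\varepsilon$ for all $t\in[1,T]$. Apply
Proposition~\ref{prop:occupation} with $m\equiv\varepsilon$ and
$\Theta=\varepsilon^{-2-d/2-8/d}\ge1$. It gives
\[
T-1\le C\varepsilon^{-4}\Theta^2=CT^{(4+d)^2/25}.
\]
Since $d<1$, this is false for large $T$. Hence $g_s([r,R])<\varepsilon$ for
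some $s\in[1,T]$. The energy bound gives
$g_s((R,\infty))\le\mathcal E_0\varepsilon$, and $\phi_\rho\ge1-\varepsilon$ on
$[0,r)$. As $\Phi_\rho$ is nondecreasing,
\begin{equation}\label{eq:below}
\Phi_\rho(t)\ge\Phi_\rho(s)\ge g_s([0,r))-\varepsilon
\ge1-(2+\mathcal E_0)\varepsilon,\qquad t\ge T.
\end{equation}

\smallskip\noindent\textit{Step 2. Most of this mass is at zero.}
For $T\le t\le2T$, the monotonicity of the condensate mass gives
\[
g_{2T}(\{0\})\ge g_t(\{0\})\ge\Phi_\rho(t)-g_t((0,\rho]).
\]
Average over $t\in[T,2T]$, and use \eqref{eq:below} and
Corollary~\ref{cor:average} on $[1,2T]$. Since $\rho^{d/8}=\varepsilon$, we
obtain
\[
g_{2T}(\{0\})\ge1-C\varepsilon=1-CT^{-d/25}.
\]
Finally, $\|g_t-\delta_0\|_{\mathrm{TV}}=2(1-g_t(\{0\}))\le2$ for all $t$. Thus
\eqref{eq:rate} holds for large $t$, and then for all $t\ge0$ after increasing
$C$. The assertion about $T(\beta,g_0,\zeta)$ follows from \eqref{eq:rate}.
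\end{proof}

\begin{remark}[Singular initial data]\label{rem:singular}
Theorem~\ref{thm:main}(ii) holds for every nonnegative $g_0\in\mathcal M_1$
that satisfies the conclusion of Lemma~\ref{lem:set}. An example is the
middle-thirds Cantor measure on $[1,2]$, with $E$ its support, $A=3$ and
$\delta=1$. Some hypothesis is necessary, because every Dirac mass is a
stationary solution.
\end{remark}

\begin{thebibliography}{LL26b}

\bibitem[AL25]{AL25}
I.~Ampatzoglou and T.~L\'eger,
\emph{On the ill-posedness of kinetic wave equations},
Nonlinearity \textbf{38} (2025), no.~11, 115004.

\bibitem[EV15]{EV15}
M.~Escobedo and J.~J.~L. Vel\'azquez,
\emph{On the theory of weak turbulence for the nonlinear Schr\"odinger
equation}, Mem. Amer. Math. Soc. \textbf{238} (2015), no.~1124.

\bibitem[LL26a]{LL26BEC}
S.~Luo and J.-G. Liu,
\emph{Bose--Einstein condensation without an initial low-energy concentration
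assumption}, arXiv:2609.01436, 2026.

\bibitem[LL26b]{LL26}
S.~Luo and J.-G. Liu,
\emph{Condensation and non-condensation in the quasilinear 4-wave kinetic
equation}, arXiv:2610.25207, 2026.

\bibitem[Lu04]{Lu04}
X.~Lu,
\emph{On isotropic distributional solutions to the Boltzmann equation for
Bose--Einstein particles}, J. Stat. Phys. \textbf{116} (2004), 1597--1649.

\bibitem[Naz11]{Nazarenko11}
S.~Nazarenko, \emph{Wave Turbulence}, Lecture Notes in Physics, vol.~825,
Springer, 2011.

\bibitem[ST26a]{ST26}
G.~Staffilani and M.-B. Tran,
\emph{Condensation and non-condensation times for 4-wave kinetic equations},
Arch. Ration. Mech. Anal. \textbf{250} (2026), no.~4, 58.

\bibitem[ST26b]{STUV26}
G.~Staffilani and M.-B. Tran,
\emph{On the energy transfer toward large values of wavenumbers for solutions
of 4-wave kinetic equations}, SIAM J. Math. Anal. \textbf{58} (2026), no.~4,
4276--4310.

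\bibitem[Ste20]{Steinhaus20}
H.~Steinhaus,
\emph{Sur les distances des points dans les ensembles de mesure positive},
Fund. Math. \textbf{1} (1920), 93--104.

\end{thebibliography}
\end{document}
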